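\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Haar}{\mathbf{h}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{\bf\Large Unimodality for free convolutions on the unit circle\\ and on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two conjectures of Hasebe and Ueda: symmetric unimodal distributions are closed (1) under free multiplicative convolution on the unit circle, and (2) under free additive convolution on the real line. For the free normal distributions $\{\lambda_t\}_{t>0}$ on the unit circle we further show that (3) $\lambda_t$ is freely strongly unimodal if and only if $t\ge4$, and (4) $\mu\boxtimes\lambda_t$ is eventually unimodal if and only if $\mu$ has a nonzero first moment or is the Haar measure, with an optimal bound on the time. Finally, we show that the analogue of (1) for log-unimodal distributions on the positive half-line is false, which answers a question of Hasebe, Ueda and Wang.
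\end{abstract}

\section{Introduction}

The convolution of two unimodal distributions on $\R$ need not be unimodal, but by a theorem of Wintner \cite{W36} it is unimodal when both are symmetric. Several classical results on unimodality have been examined in free probability, with varying outcomes. Freely selfdecomposable distributions are unimodal, as their classical counterparts are \cite{HT16}, while free and classical L\'evy processes behave differently at large times \cite{HS17}. Hasebe and Ueda conjectured that Wintner's theorem holds for free additive convolution $\boxplus$ \cite[Conjecture 3.5]{HU18}, and they proved it when one factor is a semicircle distribution.

In \cite{HU19} they turned to free multiplicative convolution $\boxtimes$ on the unit circle $\T$. Let $\lambda_t$ be the {\it free normal distribution}, that is, the law of free unitary Brownian motion at time $t$. Their results are the following.
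\begin{enumerate}[(1)]
\item {\bf Unimodality}: if $\mu$ is symmetric unimodal, then so is $\mu\boxtimes\lambda_t$.
\item {\bf Eventual unimodality}: if $\mu$ is symmetric and supported on an arc $\{e^{i\theta}:|\theta|\le\varphi\}$ with $\varphi<\pi/2$, then $\mu\boxtimes\lambda_t$ is unimodal for large $t$.
\item {\bf Non-unimodality}: $\frac12(\delta_1+\delta_{-1})\boxtimes\lambda_t$ is never unimodal.
\item {\bf Failure of freely strong unimodality}: for every sufficiently small $t$ there is a unimodal $\mu$ such that $\mu\boxtimes\lambda_t$ is not unimodal.
\end{enumerate}
They conjectured that $\lambda_t$ in (1) may be replaced by any symmetric unimodal distribution \cite[Conjecture 5.2]{HU19}. They also asked whether $\lambda_t$ is freely strongly unimodal for some $t>0$ \cite[Problem 5.18]{HU19}.

In this paper we prove the conjecture and find the sharp forms of the other three statements. Write $m_n(\mu)=\int_\T\xi^n\,\mu(d\xi)$, let $\Haar$ be the normalized Haar measure, and put
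\begin{equation}\label{eq:tau}
\tau(p):=\frac{4(1+p^4)\artanh p}{p(1+p^2)},\qquad
t(a):=\max\left\{4,\ \tau\left(\sqrt[4]{\frac{1-a}{1+a}}\right)\right\},\qquad p,a\in(0,1).
\end{equation}

\begin{theorem}\label{A} {\it (See Theorems \ref{thm:circle}, \ref{thm:eventual}, \ref{thm:never} and \ref{thm:strong} below.)} Let $\mu$ and $\nu$ be probability measures on $\T$.
\begin{enumerate}[(1)]
\item {\bf Unimodality for $\mu\boxtimes\nu$}: if $\mu$ and $\nu$ are symmetric unimodal, then so is $\mu\boxtimes\nu$.
\item {\bf Eventual unimodality for $\mu\boxtimes\lambda_t$}: let $a\in(0,1)$. If $|m_1(\mu)|\ge a$, then $\mu\boxtimes\lambda_t$ is unimodal for all $t\ge t(a)$. The time $t(a)$ is optimal for every $a$.
\item {\bf Non-unimodality for $\mu\boxtimes\lambda_t$}: if $m_1(\mu)=0$ and $\mu\neq\Haar$, then $\mu\boxtimes\lambda_t$ is never unimodal.
\item {\bf Freely strong unimodality of $\lambda_t$}: $\lambda_t$ is freely strongly unimodal if and only if $t\ge4$.
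\end{enumerate}
\end{theorem}

We also settle the analogues of (1) for the other two free convolutions. A measure on $(0,\infty)$ is called {\it multiplicatively symmetric} (resp.\ {\it log-unimodal}) if its image under the logarithm is symmetric about $0$ (resp.\ unimodal). Hasebe, Ueda and Wang \cite{HUW} showed that free positive multiplicative Brownian motion preserves the class of measures with both properties. They asked whether this class is closed under $\boxtimes$ \cite[Problem 4.3]{HUW}.

\begin{theorem}\label{B} {\it (See Theorems \ref{thm:line} and \ref{thm:halfline} below.)}
\begin{enumerate}[(1)]
\item {\bf Unimodality for $\mu\boxplus\nu$}: if $\mu$ and $\nu$ are symmetric unimodal probability measures on $\R$, then so is $\mu\boxplus\nu$.
\item {\bf Failure on the half-line}: there is a multiplicatively symmetric log-unimodal probability measure $\mu$ on $(0,\infty)$ such that $\mu\boxtimes\mu$ is not log-unimodal.
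\end{enumerate}
\end{theorem}

The proofs in \cite{HU18,HU19,HUW} rest on density formulas that are special to Brownian motions. For the two conjectures we use instead the inequality
\begin{equation}\label{eq:intro}
\im\frac{-1}{z\psi_\mu'(z)}\ge(1-|z|^2)\im\frac{-1}{\psi_\mu(z)},\qquad |z|<1,\ \im z>0,
\end{equation}
where $\psi_\mu$ is the moment generating function of a symmetric unimodal $\mu\ne\Haar$ with mode at $1\in\T$. Given \eqref{eq:intro}, both conjectures follow quickly from subordination. Parts (2)--(4) of Theorem \ref{A} start, as \cite{HU19} does, from Zhong's density formula \cite{Z15}.

Sections \ref{sec2} and \ref{sec3} collect the facts we need on free convolution and on unimodality. Section \ref{sec4} proves \eqref{eq:intro}, and Section \ref{sec5} contains the proofs of Theorems \ref{A} and \ref{B}.

\section{Preliminaries in free probability theory}\label{sec2}

\subsection{Transforms and subordination}

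Let $\D$ be the open unit disc, $\C^+$ the open upper half-plane and $\D^+=\D\cap\C^+$. We parametrize $\T$ by $\xi=e^{ix}$ when convenient. For a probability measure $\mu$ on $\T$ and $z\in\D$, set
\[
\psi_\mu(z):=\int\frac{\xi z}{1-\xi z}\,\mu(d\xi)=\sum_{n\ge1}m_n(\mu)z^n,\qquad
\eta_\mu:=\frac{\psi_\mu}{1+\psi_\mu},\qquad H_\mu:=1+2\psi_\mu .
\]
The real part of $H_\mu$ is a Poisson integral: for $y>0$,
\begin{equation}\label{eq:Phi}
\Phi_\mu(y,\theta):=\re H_\mu(e^{-y+i\theta})=\int P_y(\theta+x)\,\mu(dx),\qquad P_y(x):=\frac{\sinh y}{\cosh y-\cos x}.
\end{equation}

The measure $\mu_1\boxtimes\mu_2$ is the law of the product of free unitaries with laws $\mu_1$ and $\mu_2$. Its moments are real polynomials in those of the factors, and $m_1(\mu_1\boxtimes\mu_2)=m_1(\mu_1)m_1(\mu_2)$. Rotating a factor rotates the convolution, and $\Haar\boxtimes\mu=\Haar$. We use the following subordination theorems (see \cite{Bia98}, and \cite{BB07} for this form).

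If $\mu_1,\mu_2$ are probability measures on $\T$ with nonzero first moments, then there are analytic maps $\omega_1,\omega_2\colon\D\to\D$ fixing $0$ such that
\begin{equation}\label{eq:sub}
\psi_{\mu_1\boxtimes\mu_2}=\psi_{\mu_1}\circ\omega_1=\psi_{\mu_2}\circ\omega_2,\qquad
\omega_1(z)\omega_2(z)=z\,\eta_{\mu_1\boxtimes\mu_2}(z).
\end{equation}

For a probability measure $\mu$ on $\R$, let $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$. For any two probability measures $\mu_1,\mu_2$ on $\R$ there are analytic maps $\omega_1,\omega_2\colon\C^+\to\C^+$ such that
\begin{equation}\label{eq:subadd}
G_{\mu_1\boxplus\mu_2}=G_{\mu_1}\circ\omega_1=G_{\mu_2}\circ\omega_2,\qquad
\omega_1(z)+\omega_2(z)=z+\frac1{G_{\mu_1\boxplus\mu_2}(z)}.
\end{equation}

\subsection{Zhong's density formula}\label{sec2.2}

The free normal distribution is determined by $\eta_{\lambda_t}^{-1}(z)=z\exp\bigl(\frac t2\cdot\frac{1+z}{1-z}\bigr)$ near $0$. For a probability measure $\mu$ on $\T$ and $t>0$, define
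\[
y_t(\theta):=\inf\left\{y>0:\frac{\Phi_\mu(y,\theta)}{y}<\frac2t\right\}.
\]
Zhong \cite[Proposition 3.6, Theorem 3.8]{Z15} proved that $\mu\boxtimes\lambda_t$ has a continuous density, which equals $y_t/(\pi t)$ composed with a homeomorphism of $\T$. (In the notation of \cite[Section 2.3]{HU19}, $y_t=-\log v_{t,\mu}$.) Unimodality of $\mu\boxtimes\lambda_t$ can therefore be read off from $y_t$.

The function $\Phi_\mu(y,\theta)/y$ has a strictly negative derivative in $y$, because
\[
\frac{\partial}{\partial y}\log\frac{P_y(x)}{y}\le\coth y-\tanh\frac y2-\frac1y=\frac1{\sinh y}-\frac1y<0 .
\]
This and the implicit function theorem give the following facts.
\begin{enumerate}[(Z1)]
\item For $y>0$, the number $y_t(\theta)-y$ has the same sign as $\Phi_\mu(y,\theta)/y-2/t$.
\item Where $y_t(\theta)>0$, it is analytic in $(t,\theta)$. There $y_t'(\theta)=0$ if and only if $\partial_\theta\Phi_\mu$ vanishes at $(y_t(\theta),\theta)$, and in that case $y_t''(\theta)$ has the same sign as $\partial_\theta^2\Phi_\mu$ at this point.
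\item Since $\Phi_\mu\ge\tanh(y/2)$, we have $y_t>0$ everywhere if $t>4$, and $y_t\to\infty$ uniformly as $t\to\infty$.
\end{enumerate}

\section{Unimodal probability measures on the unit circle}\label{sec3}

We follow the terminology of \cite{FHS,HU19}.

\begin{definition}
Let $\mu$ be a probability measure on $\T$. It is {\it symmetric} if it is invariant under complex conjugation. It is {\it unimodal} if $\mu=c\delta_{e^{i\phi}}+f(\theta)\,d\theta$, where $c\ge0$ and, for some $\alpha$ with $\alpha\le\phi\le\alpha+2\pi$, the function $f$ is non-decreasing on $(\alpha,\phi)$ and non-increasing on $(\phi,\alpha+2\pi)$. It is {\it freely strongly unimodal} if $\mu\boxtimes\nu$ is unimodal whenever $\nu$ is.
\end{definition}

Symmetry means that all moments are real, so $\boxtimes$ preserves it. For the next lemma see \cite[Theorem 7.16, Remark 7.17]{FHS} and \cite[Section 4]{HU19}.

\begin{lemma}\label{lem:known}
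Weak limits of unimodal probability measures on $\T$ are unimodal. If $\mu\ne\Haar$ is unimodal, then $\psi_\mu$ is univalent in $\D$.
\end{lemma}

For $b\in[0,\pi]$ and $z\in\D$, define
\[
T_b(z):=\frac{z}{1-2z\cos b+z^2},\qquad L_b(z):=\int_0^1T_b(sz)\,\frac{ds}{s}.
\]
Then $zL_b'=T_b$ and $L_0(z)=z/(1-z)$, while
\begin{equation}\label{eq:L}
L_b(z)=\sum_{n\ge1}\frac{\sin nb}{n\sin b}z^n=\frac{1}{2i\sin b}\log\frac{1-ze^{-ib}}{1-ze^{ib}},\qquad 0<b<\pi .
\end{equation}
With $w=z+1/z$ we have $T_b(z)=1/(w-2\cos b)$, and so
\begin{equation}\label{eq:ImT}
\im T_b(z)=-(\im w)\,|T_b(z)|^2>0,\qquad z\in\D^+ .
\end{equation}

Let $\mathcal F$ be the class of functions $f=\int_{[0,\pi]}L_b\,m(db)$, where $m$ is a nonzero finite positive measure. Every $f\in\mathcal F$ has real Taylor coefficients and $f'(0)>0$. By \eqref{eq:ImT},
\begin{equation}\label{eq:typ}
\text{$\im f(z)$ and $\im (zf'(z))$ have the same sign as $\im z$.}
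\end{equation}
The next lemma is the circular form of Khintchine's representation of unimodal distributions.

\begin{lemma}\label{lem:mixture}
Let $\mu\ne\Haar$ be symmetric unimodal on $\T$. After rotating $\mu$ by $\pi$ if necessary, we have $\psi_\mu\in\mathcal F$.
\end{lemma}

\begin{proof}
Up to null sets, the superlevel sets of the density part of $\mu$ are nested symmetric arcs. Those with length in $(0,2\pi)$ thus have a common centre, which is $1$ or $-1$. An atom must lie at $\pm1$ and in the closure of these arcs, hence at their centre. After the rotation, $\mu$ is therefore a mixture $\int u_b\,\kappa(db)$ of the uniform distributions $u_b$ on $\{e^{ix}:|x|\le b\}$, where $u_0=\delta_1$ and $u_\pi=\Haar$. Since $\psi_{u_b}=\frac{\sin b}{b}L_b$, we may take $m(db)=\frac{\sin b}{b}\kappa(db)$. This is nonzero because $\mu\ne\Haar$.
\end{proof}

\section{An inequality for symmetric unimodal probability measures}\label{sec4}

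\begin{theorem}\label{thm:key}
For every $f\in\mathcal F$ and $z\in\D^+$ we have
\begin{equation}\label{eq:key}
\im\frac{-1}{zf'(z)}\ge(1-|z|^2)\im\frac{-1}{f(z)} .
\end{equation}
\end{theorem}

Equality holds for $f=L_0$, where both sides equal $(|z|^{-2}-1)\im z$. We first prove \eqref{eq:key} for certain measures with two atoms. We then reduce to this case by counting zeros, in the manner of the Markov--Krein theory of moment cones (see \cite{KS66}).

\begin{lemma}\label{lem:two}
Inequality \eqref{eq:key} holds if $m$ is supported on $\{0,b\}$ or on $\{b,\pi\}$ for some $b\in[0,\pi]$.
\end{lemma}

\begin{proof}
The identity $L_{\pi-b}(-\bar z)=-\overline{L_b(z)}$, and the same identity for $T_b$, reduce the second case to the first. By homogeneity and continuity we may assume that $m=\epsilon\delta_0+\delta_b$ with $\epsilon\ge0$ and $0<b<\pi$. We fix $z\in\D^+$ and omit it from the notation.

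\medskip\noindent
{\bf Step 1: change of variables.} Put
\[
\zeta=s+iu:=L_b\sin b,\qquad c:=\frac{\pi-b}{2},\qquad \beta:=c-s,\qquad \xi:=\frac{\sin(c-\zeta)}{\sin c}.
\]
Then $u>0$. By \eqref{eq:L}, $e^{i(2\zeta+b)}=(e^{ib}-z)/(1-ze^{ib})$, which lies in $\C^+$ for all $z\in\D$. By continuity from $z=0$ we get $0<2s+b<\pi$. Thus $0<\beta<\pi/2$ and $|s|<\pi/2$.

Solving for $z$ gives $z=\sin\zeta/\sin(2c-\zeta)$, so that
\[
L_b=\frac{\zeta}{\sin2c},\qquad
L_0=\frac{\sin\zeta}{2\cos c\,\sin(c-\zeta)}=\frac{\tan c\,\cot(c-\zeta)-1}{2}.
\]
Since $T_b/T_0=(dL_b/d\zeta)/(dL_0/d\zeta)$, these formulas and \eqref{eq:ImT} yield
\begin{equation}\label{eq:ratios}
\begin{aligned}
\frac{L_b}{L_0}&=\frac{\zeta}{\sin\zeta}\,\xi=\zeta(\cot\zeta-\cot c),&\qquad \frac{T_b}{T_0}&=\xi^2,\\
\frac{\im L_b}{\im L_0}&=\frac{u}{\sinh u\cosh u}|\xi|^2,&\frac{\im T_b}{\im T_0}&=|\xi|^4 .
\end{aligned}
\end{equation}
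Introduce the positive numbers
\[
N:=\sinh^2u,\quad D:=u\coth u-1,\quad A:=\frac{u}{\sinh u\cosh u},\quad P:=\frac{\sin\beta}{\sin c},\quad S:=\frac{N}{\sin^2c}.
\]
From $\xi=\sin(\beta-iu)/\sin c$ we obtain
\begin{equation}\label{eq:RY}
R:=|\xi|^2=P^2+S,\qquad Y:=\re(\xi^2)=P^2(1+2N)-S .
\end{equation}

\medskip\noindent
{\bf Step 2: elementary estimates.} We have
\begin{equation}\label{eq:elem}
\begin{gathered}
S\ge N\max\{1,P^2\},\qquad A\le1,\qquad A(1+N)=1+D,\\
D\le u^2/3\le N/3,\qquad 2D+A\ge1 .
\end{gathered}
\end{equation}
Only the last of these needs comment. With $v=2u$ it reads $v(\cosh v+2)-3\sinh v\ge0$, and the left side equals $\sum_{n\ge2}(2n-2)v^{2n+1}/(2n+1)!$.

Next we claim that
\begin{equation}\label{eq:X}
|L_b/L_0|^2\ge AR,\qquad X:=\re(L_b/L_0)\ge P+D .
\end{equation}
The first inequality follows from $A|\sin\zeta|^2=A\sin^2s+u\tanh u\le|\zeta|^2$. For the second, we start from
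\[
\re(\zeta\cot\zeta)=\frac{s\sin s\cos s+N(1+D)}{\sin^2s+N}.
\]
Since $1-s\cot s\ge s^2/3$ and $D\le N/3$, we get
\[
\re(\zeta\cot\zeta)-s\cot s-D=\frac{N(1-s\cot s)-D\sin^2s}{\sin^2s+N}\ge0 .
\]
Hence $X\ge D+s(\cot s-\cot c)=D+Ps/\sin s\ge D+P$. Here the expressions at $s=0$ are understood as limits.

\medskip\noindent
{\bf Step 3: expansion in $\epsilon$.} Inequality \eqref{eq:key} can be written as
\[
|f|^2\im(zf')\ge(1-|z|^2)|zf'|^2\im f .
\]
Divide this by the corresponding equality for $L_0$. By \eqref{eq:ratios}, we must show that
\[
|\epsilon+L_b/L_0|^2(\epsilon+R^2)-|\epsilon+\xi^2|^2(\epsilon+AR)\ge0 .
\]
By \eqref{eq:X}, the left side is at least
\[
(\epsilon^2+2X\epsilon+AR)(\epsilon+R^2)-(\epsilon^2+2Y\epsilon+R^2)(\epsilon+AR)=RC_1\epsilon+C_2\epsilon^2,
\]
where
\[
C_1:=2XR+A-2AY-R,\qquad C_2:=2X+R^2-2Y-AR .
\]
We insert $X\ge P+D$ and \eqref{eq:RY}, and then use \eqref{eq:elem}. For $C_1$ this gives
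\begin{align*}
C_1&\ge(1-P)^2(1+2P)+D-AN(1+2P^2)+(2P+2D+2A-1)S\\
&\ge N\bigl[(2P+A)\max\{1,P^2\}-A(1+2P^2)\bigr].
\end{align*}
The bracket equals $2P(1-AP)$ if $P\le1$, and $2P^2(P-A)+A(P^2-1)$ if $P\ge1$. Thus $C_1\ge0$. For $C_2$ we get
\begin{align*}
C_2&\ge P(1-P)^2(2+P)+S^2+2D+(1-A-4N)P^2\\
&\qquad+(1+P^2)S+(1-A+P^2)S\\
&\ge 2D+(1-A-4N)P^2+(1+P^2)N+(1-A+P^2)P^2N\\
&=N(1-P^2)^2+D(2-P^2)\\
&\ge D(P^4-3P^2+3)\ge0,
\end{align*}
where the equality uses $(1-A)(1+N)=N-D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Fix $z\in\D^+$. Let $\mathcal C\subset\C^2$ be the convex cone of all points $\int(T_b,L_b)\,m(db)$, where $m$ is a finite positive measure on $[0,\pi]$. Since $\min_b\im T_b>0$, bounded subsets of $\mathcal C$ come from measures of bounded mass, so $\mathcal C$ is closed.

Suppose that \eqref{eq:key} fails for $f$. Let $\lambda$ be the smallest number in $[0,1]$ such that $V:=(zf'(z),\lambda f(z))\in\mathcal C$. By \eqref{eq:typ} we have $\lambda>0$. Let $\tilde m$ be a measure representing $V$. Passing from $m$ to $\tilde m$ leaves the left side of \eqref{eq:key} unchanged and divides the positive right side by $\lambda\le1$. So \eqref{eq:key} also fails for $\tilde m$.

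The point $V$ is on the boundary of $\mathcal C$. A supporting hyperplane at $V$ gives $(\kappa_1,\kappa_2)\in\C^2\setminus\{0\}$ such that
\[
\Lambda(b):=\re(\kappa_1T_b+\kappa_2L_b)\ge0\quad\text{on }[0,\pi],\qquad\int\Lambda\,d\tilde m=0 .
\]
Thus $\tilde m$ is supported on the zeros of $\Lambda$. Put $g(b):=\Lambda(b)\sin b$. With $x=\cos b$ and $w=z+1/z$, differentiation gives
\[
g'(b)=\re\left(\kappa_1\frac{wx-2}{(w-2x)^2}+\kappa_2\frac{x-z}{w-2x}\right)=\frac{\Pi(x)}{|w-2x|^4},
\]
where $\Pi$ is a real polynomial of degree at most $4$. This rational function of $x$ has a pole at the nonreal point $w/2$. The pole is double if $\kappa_1\ne0$ and simple otherwise, because $w^2\ne4$ and $w\ne2z$. Hence $\Pi\not\equiv0$, and $g'$ has at most four zeros in $[0,\pi]$.

Every zero of $\Lambda$ is a zero of $g'$. In $(0,\pi)$ this holds because $g\ge0$, and at the endpoints because $g'(0)=\Lambda(0)$ and $g'(\pi)=-\Lambda(\pi)$. Moreover $g(0)=g(\pi)=0$. So if $\Lambda$ has $j$ zeros in $(0,\pi)$ and $k$ zeros in $\{0,\pi\}$, then Rolle's theorem gives $j+1$ further zeros of $g'$, and $2j+k+1\le4$. It follows that $\tilde m$ is supported on a set of the form $\{0,b\}$ or $\{b,\pi\}$. This contradicts Lemma \ref{lem:two}.
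\end{proof}

\section{Main results}\label{sec5}

Sections \ref{sec5.1}--\ref{sec5.3} treat the convolution of two symmetric unimodal distributions on the circle, the line and the half-line. Sections \ref{sec5.4}--\ref{sec5.6} concern $\mu\boxtimes\lambda_t$ with no symmetry assumption on $\mu$.

\subsection{Free multiplicative convolution of symmetric unimodal distributions}\label{sec5.1}

As in Isii's characterization on $\R$ \cite{Isi57} and its circular version in \cite{FHS}, we detect unimodality through the derivative of the transform.

\begin{theorem}\label{thm:circle}
If $\mu_1$ and $\mu_2$ are symmetric unimodal probability measures on $\T$, then so is $\mu_1\boxtimes\mu_2$.
\end{theorem}

\begin{proof}
The measure $\mu:=\mu_1\boxtimes\mu_2$ is symmetric, and it equals $\Haar$ if one of the factors does. By Lemma \ref{lem:mixture} we may therefore assume that $\psi_j:=\psi_{\mu_j}\in\mathcal F$ for $j=1,2$. Write $\psi=\psi_\mu$ and $\eta=\eta_\mu$, and take $\omega_1,\omega_2$ from \eqref{eq:sub}. Note that $\psi'(0)=\psi_1'(0)\psi_2'(0)>0$.

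Suppose that $z\in\D^+$ and $\psi(z)\in\R$. By \eqref{eq:typ}, both $\omega_j(z)$ are real. Then $\eta(z)$ and $z\eta(z)$ are real, so $\psi(z)=0$. Thus the open set $\psi(\D^+)$ meets $\R$ in at most one point, and hence does not meet it at all. Since $\psi'(0)>0$, we conclude that $\psi(\D^+)\subset\C^+$. By \eqref{eq:typ} again, $\omega_j(\D^+)\subset\D^+$.

Let $z\in\D^+$. Logarithmic differentiation of $\omega_1\omega_2=z\eta$, together with $\psi'=\psi_j'(\omega_j)\omega_j'$, gives
\begin{equation}\label{eq:deriv}
z\psi'\cdot\left(\frac1{\omega_1\psi_1'(\omega_1)}+\frac1{\omega_2\psi_2'(\omega_2)}-\frac1{\psi(1+\psi)}\right)=1 .
\end{equation}
Put $q:=\im(-1/\psi)>0$. Then
\[
\im\frac{-1}{\psi(1+\psi)}=\frac{\im\psi}{|\psi|^2}-\frac{\im\psi}{|1+\psi|^2}=(1-|\eta|^2)q .
\]
Apply Theorem \ref{thm:key} to $\psi_j$ at the point $\omega_j$. Since $|\eta|\ge|\omega_1\omega_2|$, we obtain from \eqref{eq:deriv}
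\begin{align*}
\im\frac{-1}{z\psi'}&\ge\bigl[(1-|\omega_1|^2)+(1-|\omega_2|^2)-(1-|\eta|^2)\bigr]q\\
&\ge(1-|\omega_1|^2)(1-|\omega_2|^2)\,q>0 .
\end{align*}
Consequently $\partial_\theta\Phi_\mu(y,\theta)=-2\im(z\psi'(z))<0$ for $z=e^{-y+i\theta}$ with $0<\theta<\pi$. The symmetric probability measures $\Phi_\mu(y,\theta)\,d\theta/(2\pi)$ are thus unimodal. They converge weakly to $\mu$ as $y\downarrow0$, so $\mu$ is unimodal by Lemma \ref{lem:known}.
\end{proof}

\subsection{Free additive convolution of symmetric unimodal distributions}\label{sec5.2}

By Khintchine's representation, a unimodal probability measure $\mu$ on $\R$ that is symmetric about $0$ is a mixture of the uniform distributions on $[-a,a]$, $a\ge0$. Their Cauchy transforms satisfy
\[
G_a(z)=\frac1{2a}\log\frac{z+a}{z-a}\quad(a>0),\qquad G_0(z)=\frac1z,\qquad G_a'(z)=\frac1{a^2-z^2}.
\]
Hence $\re G_\mu(z)$ has the same sign as $\re z$ on $\C^+$, and $\im G_\mu'>0$ on the quadrant $\mathcal Q:=\{z\in\C^+:\re z>0\}$.

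\begin{lemma}\label{lem:keyline}
For such a measure $\mu$ we have
\begin{equation}\label{eq:keyline}
\im\frac{-1}{G_\mu'(z)}\ge2(\im z)\re\frac1{G_\mu(z)},\qquad z\in\mathcal Q .
\end{equation}
\end{lemma}

\begin{proof}
By weak approximation we may assume that $G_\mu=\sum_jc_jG_{a_j}$ is a finite mixture with all $a_j>0$. For small $\epsilon>0$, apply Theorem \ref{thm:key} to $m=\sum_jc_j\delta_{\epsilon a_j}$ at $e^{i\epsilon z}\in\D^+$. As $\epsilon\downarrow0$,
\[
\epsilon^2T_{\epsilon a}(e^{i\epsilon z})\to G_a'(z),\qquad
\epsilon L_{\epsilon a}(e^{i\epsilon z})\to iG_a(z),\qquad
\frac{1-|e^{i\epsilon z}|^2}{\epsilon}\to2\im z .
\]
Dividing \eqref{eq:key} by $\epsilon^2$ and passing to the limit gives \eqref{eq:keyline}.
\end{proof}

\begin{theorem}\label{thm:line}
If $\mu_1$ and $\mu_2$ are symmetric unimodal probability measures on $\R$, then so is $\mu_1\boxplus\mu_2$.
\end{theorem}

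\begin{proof}
We may assume that both measures are symmetric about $0$, and then so is $\mu_1\boxplus\mu_2$. Put $G=G_{\mu_1\boxplus\mu_2}$ and $F=1/G$, and take $\omega_1,\omega_2$ from \eqref{eq:subadd}. If $\re G(z)=0$, then $\omega_1(z)$, $\omega_2(z)$ and $F(z)$ are purely imaginary, and hence so is $z$. Thus $\re G$ does not vanish on $\mathcal Q$. It is positive there, because $zG(z)\to1$ at infinity along rays in $\mathcal Q$. Therefore $\re F>0$ on $\mathcal Q$ and $\omega_j(\mathcal Q)\subset\mathcal Q$.

Differentiating \eqref{eq:subadd} on $\mathcal Q$ gives
\[
G'\cdot\left(\frac1{G_{\mu_1}'(\omega_1)}+\frac1{G_{\mu_2}'(\omega_2)}+F^2\right)=1 .
\]
By Lemma \ref{lem:keyline},
\[
\im\frac{-1}{G'}\ge2(\im\omega_1+\im\omega_2-\im F)\re F=2(\im z)\re F>0 .
\]
So for each $y>0$ the even probability density $x\mapsto-\pi^{-1}\im G(x+iy)$ decreases on $(0,\infty)$. We let $y\downarrow0$ and use the fact that unimodality on $\R$ is preserved by weak limits.
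\end{proof}

\subsection{Failure on the positive half-line}\label{sec5.3}

\begin{theorem}\label{thm:halfline}
Let $\mu$ be the law of $e^U$, where $U$ is uniform on $[-6,6]$. Then $\mu\boxtimes\mu$ is not log-unimodal.
\end{theorem}

\begin{proof}
For a probability measure $\nu$ on $(0,\infty)$, define $\psi_\nu$ and $\eta_\nu$ on $(-\infty,0)$ by the same formulas as on $\T$. The function
\[
g_\nu(x):=1+2\psi_\nu(-e^{-x})=\int\tanh\frac{x-\log\xi}{2}\,\nu(d\xi)
\]
is an increasing bijection of $\R$ onto $(-1,1)$. Let $x_\nu$ be its inverse. A direct integration gives $x_\mu(g)=\log\frac{\sinh(3+3g)}{\sinh(3-3g)}$. The relation $\eta_{\mu\boxtimes\mu}^{-1}(w)=\eta_\mu^{-1}(w)^2/w$ (see \cite{BV93}), taken at $w=(g-1)/(g+1)$, becomes
\[
x_{\mu\boxtimes\mu}(g)=2\log\frac{\sinh(3+3g)}{\sinh(3-3g)}-\log\frac{1+g}{1-g}.
\]
This function is odd, and its third derivative at $0$ is $216\cosh3/\sinh^33-4=-1.83\ldots<0$. So it is not convex on $(0,1)$.

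The measure $\mu\boxtimes\mu$ is multiplicatively symmetric \cite[Section 4]{HUW}. If it were log-unimodal, then $g_{\mu\boxtimes\mu}'$ would be the convolution of $\frac12\cosh^{-2}(x/2)$ with a symmetric unimodal distribution. By Wintner's theorem it would be non-increasing on $(0,\infty)$. Then $x_{\mu\boxtimes\mu}$ would be convex on $(0,1)$, a contradiction.
\end{proof}

\subsection{A criterion for the unimodality of $\mu\boxtimes\lambda_t$}\label{sec5.4}

We say that $H_\mu$ is {\it convex in} $|z|<R$ if $H_\mu'\ne0$ and $\re(1+zH_\mu''/H_\mu')>0$ there.

\begin{lemma}\label{lem:criterion}
Let $\mu$ be a probability measure on $\T$, and suppose that $H_\mu$ is convex in $|z|<R$ for some $R\in(0,1)$. Then $\mu\boxtimes\lambda_t$ is unimodal for all $t\ge t_0:=\max\{4,\tau(\frac{1-R}{1+R})\}$.
\end{lemma}

\begin{proof}
Write $H=H_\mu$ and $\Phi=\Phi_\mu$. For $y>0$ put $p=\tanh(y/2)$ and $C=\coth y=(p+p^{-1})/2$. The kernel $P=P_y$ takes values in $[p,p^{-1}]$ and satisfies
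\[
P''=-2P^3+3CP^2-P=C-(2C^2-1)P+(2P+C)(P-p)(p^{-1}-P).
\]
The last term is nonnegative. Integrating against $\mu$, we obtain
\begin{equation}\label{eq:chord}
\partial_\theta^2\Phi\ge\frac{p(1+p^2)-(1+p^4)\Phi}{2p^2},
\end{equation}
and the right side has the same sign as $2y/\Phi-\tau(p)$.

As functions of $q=p^2\in[0,1)$, the three factors $\artanh(p)/p=\int_0^1(1-qs^2)^{-1}ds$, $1+q^2$ and $(1+q)^{-1}$ are log-convex. Hence $\tau$ is convex in $q$. Since $\tau(0+)=4$, we have
\begin{equation}\label{eq:taubound}
\tau(p)\le t_0\qquad\text{for }0<p\le\frac{1-R}{1+R}.
\end{equation}

Let $t>t_0$, so that $y_t>0$ by (Z3). We claim that every critical point $\theta$ of $y_t$ is nondegenerate. Put $y=y_t(\theta)$ and $z=e^{-y+i\theta}$. Then $2y/\Phi=t$ and $\partial_\theta\Phi=-\im(zH'(z))=0$.

Case 1: $|z|<R$. Then $zH'(z)$ is real and nonzero, so
\[
\partial_\theta^2\Phi=-zH'(z)\re\left(1+\frac{zH''(z)}{H'(z)}\right)\ne0 .
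\]

Case 2: $|z|\ge R$. Then $p=\frac{1-|z|}{1+|z|}\le\frac{1-R}{1+R}$, so $\partial_\theta^2\Phi>0$ by \eqref{eq:chord} and \eqref{eq:taubound}.

By (Z2) the claim follows. The implicit function theorem and the compactness of $\T$ now show that the number of critical points of $y_t$ is constant for $t\in(t_0,\infty)$.

We count them for large $t$. By (Z3) the curve $\gamma(\theta)=e^{-y_t(\theta)+i\theta}$ then lies in $|z|<R$, so $\arg(\gamma H'(\gamma))$ increases by $2\pi$ over one period. The critical points of $y_t$ are the points where this argument belongs to $\pi\mathbb Z$. At such a point $\gamma'=i\gamma$, and the derivative of the argument is $\re(1+\gamma H''(\gamma)/H'(\gamma))>0$. Thus $\pi\mathbb Z$ is crossed only upwards, and there are exactly two critical points.

It follows that $\mu\boxtimes\lambda_t$ is unimodal for $t>t_0$. The case $t=t_0$ follows from weak continuity in $t$ and Lemma \ref{lem:known}.
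\end{proof}

\subsection{Freely strong unimodality of $\lambda_t$}\label{sec5.5}

The example in \cite[Theorem 5.6]{HU19} is an atom at the end of a uniformly weighted half-circle. To reach all $t<4$ we make the arc slightly longer and let its weight tend to zero.

\begin{lemma}\label{lem:small}
For every $t\in(0,4)$ and $a\in(0,1)$ there is a unimodal probability measure $\mu$ on $\T$ with $|m_1(\mu)|\ge a$ such that $\mu\boxtimes\lambda_t$ is not unimodal.
\end{lemma}

\begin{proof}
Let $k(\theta)=1/(1-\cos\theta)$. Since $k(\pi)=1/2<2/t$, we can choose $\pi<\theta_1<\theta_0<\theta_2<2\pi$ with $k(\theta_2)<2/t$. Then choose $K>0$ with $k(\pi)+K<2/t<k(\theta_1)+K$. For small $y>0$, the probability measure
\[
\mu_y:=\left(1-\frac{Ky\theta_0}{2\pi}\right)\delta_1+\frac{Ky}{2\pi}\mathbf 1_{(-\theta_0,0)}(x)\,dx
\]
is unimodal, its atom being at the endpoint $x=0$ of the arc. As $y\downarrow0$ we have $m_1(\mu_y)\to1$, $\Phi_{\mu_y}(y,0)/y\to\infty$, and
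\[
\frac{\Phi_{\mu_y}(y,\theta)}{y}\to k(\theta)+K\mathbf 1_{(0,\theta_0)}(\theta),\qquad\theta\in\{\pi,\theta_1,\theta_2\}.
\]
Fix a sufficiently small $y$ and take $\mu=\mu_y$. By (Z1), the function $y_t-y$ has the signs $+,-,+,-$ at $0,\pi,\theta_1,\theta_2$. Hence $\mu\boxtimes\lambda_t$ is not unimodal.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $t>0$. The measure $\lambda_t$ is freely strongly unimodal if and only if $t\ge4$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:small}. Conversely, let $\mu$ be unimodal. We may assume that $\mu\ne\Haar$, and then $H_\mu$ is univalent by Lemma \ref{lem:known}. Every univalent function on $\D$ is convex in $|z|<R:=2-\sqrt3$ \cite[Theorem 2.13]{Dur83}. Here $\frac{1-R}{1+R}=1/\sqrt3$, and
\[
\tau\left(\frac1{\sqrt3}\right)=\frac5{\sqrt3}\log(2+\sqrt3)=3.80\ldots<4 .
\]
Lemma \ref{lem:criterion} shows that $\mu\boxtimes\lambda_t$ is unimodal for all $t\ge4$.
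\end{proof}

\begin{remark}
Ruscheweyh and Salinas \cite{RS89} proved that convexity in one direction passes from a univalent function on $\D$ to its restrictions to $|z|<r$ for $r\le\sqrt2-1$. Together with \cite[Lemmas 4.6 and 5.12]{HU19}, their theorem offers another route to sufficiency, but only for $t\ge2(1+\sqrt2)\log(1+\sqrt2)=4.25\ldots$. On the real line, by contrast, no semicircle distribution is freely strongly unimodal \cite{HU18}.
\end{remark}

\subsection{Eventual unimodality and non-unimodality for $\mu\boxtimes\lambda_t$}\label{sec5.6}

We need a radius of convexity for $H_\mu$ in terms of the first moment. It comes from the Schwarz--Pick lemma for derivatives (cf.\ Beardon \cite{Bea97}), and we include the short argument.

\begin{lemma}\label{lem:radius}
Let $a\in(0,1)$. If $|m_1(\mu)|\ge a$, then $H_\mu$ is convex in $|z|<R_a:=\tanh(\frac14\artanh a)$.
\end{lemma}

\begin{proof}
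Write $H=H_\mu$ and $r=|z|$. If $\mu$ is a point mass, then $1+zH''/H'=H$ and the claim is clear. Otherwise the Schwarz--Pick lemma gives
\[
k(z):=\frac{(1-r^2)|H'(z)|}{2\re H(z)}<1 .
\]
Where $k>0$, put
\[
Q:=2(1-r^2)\,\partial_z\log k=(1-r^2)\frac{H''}{H'}-2\bar z-(1-r^2)\frac{H'}{\re H}.
\]
We claim that $|Q|\le2(1-k^2)/k$. At $z=0$ this reads $|m_2-m_1^2|\le1-|m_1|^2$, which holds because $m_2-m_1^2=\int(\xi-m_1)^2\mu(d\xi)$. The general case follows, since $k$ and $|Q|=(1-r^2)|\nabla\log k|$ are invariant under automorphisms of $\D$ and under $H\mapsto cH+ic'$ with $c>0$ and $c'\in\R$.

Thus $|\nabla\artanh k|\le2/(1-r^2)$ where $k>0$. We integrate along a radius, starting from $k(0)\ge a$. For $r<R_a$ this gives
\[
\artanh k(z)\ge\artanh a-2\artanh r>2\artanh r,
\]
that is, $k(z)>2r/(1+r^2)$. Hence $H'(z)\ne0$, and
\[
(1-r^2)\re\left(1+\frac{zH''}{H'}\right)\ge1+r^2-r|Q|-2rk\ge1+r^2-\frac{2r}{k}>0 .\qedhere
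\]
\end{proof}

\begin{theorem}\label{thm:eventual}
Let $a\in(0,1)$ and $t>0$. Then $\mu\boxtimes\lambda_t$ is unimodal for every probability measure $\mu$ on $\T$ with $|m_1(\mu)|\ge a$ if and only if $t\ge t(a)$.
\end{theorem}

\begin{proof}
Put $p_a:=\frac{1-R_a}{1+R_a}=\bigl(\frac{1-a}{1+a}\bigr)^{1/4}$. Sufficiency follows from Lemmas \ref{lem:criterion} and \ref{lem:radius}. By Lemma \ref{lem:small}, it remains to find a counterexample when $t<\tau(p_a)$.

Take $\mu=\frac{1+a}2\delta_1+\frac{1-a}2\delta_{-1}$. Because of the atoms, $y_t$ is positive at $0$ and $\pi$, and by symmetry both are critical points. With $p=\tanh(y/2)$ we have
\begin{align*}
\partial_\theta^2\Phi_\mu(y,0)&=\frac{1-p^2}{4p^3}\bigl[(1-a)p^4-(1+a)\bigr],\\
\partial_\theta^2\Phi_\mu(y,\pi)&=\frac{1-p^2}{4p^3}\bigl[(1+a)p^4-(1-a)\bigr].
\end{align*}
The first expression is always negative, and the second is negative for $y<y_*:=2\artanh p_a$. Moreover $\Phi_\mu(y_*,\pi)=p_a(1+p_a^2)/(1+p_a^4)$. Hence $\Phi_\mu(y_*,\pi)/y_*=2/\tau(p_a)<2/t$, and $y_t(\pi)<y_*$ by (Z1). By (Z2), $y_t$ has strict local maxima at both $0$ and $\pi$. So $\mu\boxtimes\lambda_t$ is not unimodal.
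\end{proof}

\begin{remark}
We have $t(a)=2\log(4/a)+o(1)$ as $a\downarrow0$. The measures in \cite[Theorem 5.14]{HU19} satisfy $m_1(\mu)\ge a:=\cos\varphi$, and the time given there is $4\artanh(p)/p$ at $p=\frac{4-a}{4+a}$. This is larger than $t(a)$, because $R_a\ge a/4$ and the increasing function $4\artanh(p)/p$ exceeds both $4$ and $\tau(p)$.
\end{remark}

It remains to treat measures whose first moment vanishes. Recall that $\Haar\boxtimes\lambda_t=\Haar$ is unimodal.

\begin{theorem}\label{thm:never}
If $m_1(\mu)=0$ and $\mu\ne\Haar$, then there is no $t>0$ for which $\mu\boxtimes\lambda_t$ is unimodal.
\end{theorem}

\begin{proof}
We have $\psi_{\mu\boxtimes\lambda_t}'(0)=m_1(\mu)m_1(\lambda_t)=0$, so $\psi_{\mu\boxtimes\lambda_t}$ is not univalent. If $\mu\boxtimes\lambda_t$ were unimodal, it would equal $\Haar$ by Lemma \ref{lem:known}. Then $y_t$ would be a positive constant $y$, and $\Phi_\mu(y,\cdot)$ would be constant. All moments $m_n(\mu)$ with $n\ge1$ would then vanish, contrary to $\mu\ne\Haar$.
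\end{proof}

Theorem \ref{thm:strong} shows that the circle carries nontrivial freely strongly unimodal measures. We do not know a description of all of them.

\begin{problem}
Which probability measures on $\T$ are freely strongly unimodal? Must such a measure have full support unless it is a point mass?
\end{problem}

\end{document}
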